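\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hh}{\tfrac12}
\newcommand{\tf}{\widehat{f}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Extremal functions]{Extremal majorants and minorants\\
without complete monotonicity or symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carneiro and Vaaler found the extremal minorants and majorants of exponential type for
even functions $f$ such that $-f'$ is completely monotone on $(0,\infty)$. We show that
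a single sign condition, the convexity of $f''$, is enough, and that no lower order of
monotonicity will do. We also remove the symmetry, solving the problem whenever the
Fourier transform of $f$ is a Pick function divided by a Laguerre--P\'olya function.
These turn out to be exactly the functions for which $f-P$ has at most $n+2$ sign changes
when $n$ is large and $P$ is a polynomial of degree at most $n$. They include all
bell-shaped functions and all combinations of the truncated powers $x_+^{p}$ and $x_-^{p}$,
where $p>-1$. As an application we obtain sharp Hilbert-type inequalities for all
homogeneous Hermitian kernels of negative degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real valued function on $\R$ and let $\delta>0$. A \emph{minorant of type
$2\pi\delta$} for $f$ is an entire function $G$, of exponential type at most $2\pi\delta$,
that is real on $\R$ and satisfies $G\le f$ there. The Beurling--Selberg problem asks for
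a minorant that is \emph{extremal}, in the sense that
\[
\int_{-\infty}^{\infty}\{f(x)-G(x)\}\dd x
\]
is finite and as small as possible. Extremal majorants $H$ are defined in the same way.

Beurling solved this problem for $\sgn(x)$ (see \cite{V}), and Graham and Vaaler \cite{GV}
solved it for $e^{-\lambda|x|}$. Carneiro and Vaaler \cite[Theorems 1.1 and 1.2]{CV} treated
the functions
\begin{equation}\label{fmu}
f_\mu(x)=\int_0^\infty\{e^{-\lambda|x|}-e^{-\lambda}\}\dd\mu(\lambda),
\quad\text{where}\quad 0<\int_0^\infty\frac{\lambda}{\lambda^2+1}\dd\mu(\lambda)<\infty
\end{equation}
and $\mu$ is a positive measure. For $\delta=1$ the extremal minorant interpolates
$f_\mu$ on $\Z+\frac12$, and if $f_\mu(0)<\infty$ the extremal majorant interpolates it on
$\Z$. The most general later framework for even functions is that of Carneiro, Littmann and
Vaaler \cite{CLV}, in which Gaussians replace the exponentials. Weighted and radial versions
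appear in \cite{CL3,CL4}. For functions that are not even, there are results on
truncated and odd functions with nodes fixed by a jump at the origin \cite{GV,CL1,CL2,CG},
and there is Littmann's work on $x_+^n$ and $x_+^ne^{-\lambda x}$ for integers $n$
\cite{L1,L2,L3,L4}.

The functions \eqref{fmu} are special in two ways: they are even, and their derivatives
satisfy infinitely many sign conditions on $(0,\infty)$. We relax each restriction in
turn. First we show that only the sign of the fourth derivative matters.

\begin{theorem}\label{thmA}
Let $f$ be even and locally integrable on $\R$, and twice differentiable on $(0,\infty)$.
Assume that $f''$ is convex on $(0,\infty)$ and that $f'(x)\to0$ as $x\to\infty$. Put
$f(0)=f(0+)$, let $\delta>0$, and write $h=\delta^{-1}$.
\begin{itemize}
\item[(i)] There is a unique extremal minorant $G$ of type $2\pi\delta$. It interpolates $f$
and $f'$ on $h(\Z+\frac12)$, and
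\begin{equation}\label{A1}
\int_{-\infty}^\infty\{f-G\}\dd x=\sum_{n\in\Z}\Big\{\int_{nh}^{nh+h}f(x)\dd x-hf(nh+\hh h)\Big\}.
\end{equation}
\item[(ii)] If $f(0)<\infty$, there is a unique extremal majorant $H$ of type $2\pi\delta$. It
interpolates $f$ on $h\Z$ and $f'$ on $h\Z\setminus\{0\}$, and
\begin{equation}\label{A2}
\int_{-\infty}^\infty\{H-f\}\dd x=\sum_{n\in\Z}\Big\{\hh h\big(f(nh)+f(nh+h)\big)-\int_{nh}^{nh+h}f(x)\dd x\Big\}.
\end{equation}
\end{itemize}
\end{theorem}

Every $f_\mu$ satisfies these hypotheses. So does $(1-|x|)_+^p$ for $p\ge3$, which is not a
superposition of Gaussians since it is not analytic on $(0,\infty)$. The dilates of
$(1-x)_+^{p}$ generate the functions that are monotone of order $p+1$ in the sense of
Williamson \cite{W}. The next result shows that the order four in Theorem \ref{thmA} cannot
be lowered, even by a fraction.

\begin{theorem}\label{thmB}
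Let $2<p<3$ and $f(x)=(1-|x|)_+^p$. There are arbitrarily large $\delta$ for which no
integrable minorant of type $2\pi\delta$ agrees with $f$ on $\delta^{-1}(\Z+\frac12)$. The
same is true for majorants and the lattice $\delta^{-1}\Z$.
\end{theorem}

We turn to functions with no symmetry. Call a real measurable function $f$ \emph{tempered} if
$(1+|x|)^{-K}f(x)$ is integrable for some integer $K\ge0$. Functions that agree almost
everywhere are identified. We write $e(z)=e^{2\pi iz}$, and we extend the Fourier transform
$\tf(t)=\int f(x)e(-tx)\dd x$ to tempered distributions. A \emph{Pick function} is an analytic
function with nonnegative imaginary part on the upper half plane $\U$. A
\emph{Laguerre--P\'olya function} is an entire function, not identically zero, that is a
locally uniform limit of real polynomials with only real zeros. We say that a tempered function
$f$ is \emph{admissible} if
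\begin{equation}\label{adm}
\tf(t)=\frac{\varphi(2\pi it)}{\Psi(2\pi it)}\qquad\text{on }(0,\infty)
\end{equation}
for a Pick function $\varphi\not\equiv0$ and a Laguerre--P\'olya function $\Psi$. In that case
$-f$ and all dilates of $f$ are admissible too.

By Lemma \ref{lem-dec} below, an admissible $f$ is smooth away from one point $x_0$, and
\begin{equation}\label{q}
\sum_{k\ne0}\tf(k\delta)\,e(k\delta x)
\end{equation}
is the Fourier series of a function $q_\delta$ that is smooth away from $x_0+\delta^{-1}\Z$. In
the minorant problem we give $f$ and $q_\delta$ their lower limits at these exceptional points.
In the majorant problem we give them their upper limits.

\begin{theorem}\label{thmC}
Let $f$ be admissible and locally bounded below, and let $\delta>0$.
\begin{itemize}
\item[(i)] There is a unique extremal minorant $G$ of type $2\pi\delta$.
\item[(ii)] The function $q_\delta$ attains a finite minimum, and
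\[
\int_{-\infty}^\infty\{f(x)-G(x)\}\dd x=-\min q_\delta .
\]
\item[(iii)] If the minimum is attained at $\alpha$, then $G(a)=f(a)$ at each point $a$ of
$\alpha+\delta^{-1}\Z$, and $G'(a)=f'(a)$ at each such point other than $x_0$.
\end{itemize}
If instead $f$ is locally bounded above, the same holds for the majorant $H$, with
$\int\{H-f\}=\max q_\delta$ and with $\alpha$ a point where the maximum is attained.
\end{theorem}

An explicit formula for $G$ is given in \eqref{Gformula}. Here are some examples, in which
$s=2\pi it$.
\begin{itemize}
\item[(a)] The functions \eqref{fmu} are admissible, because
\[
s\tf_\mu(t)=\int_0^\infty\Big\{\frac{\lambda}{\lambda-s}-\frac{\lambda}{\lambda+s}\Big\}\dd\mu(\lambda)
\]
is a Pick function of $s$. So are the Gaussians, from which the class in \cite{CLV} is obtained
by superposition.
\item[(b)] A smooth function $f\ge0$ that vanishes at $\pm\infty$ is \emph{bell-shaped} if
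$f^{(n)}$ changes sign exactly $n$ times for every $n$. Kwa\'snicki and Simon
\cite[section 1.2]{KS} proved that then
\[
\tf(t)=\frac1{\Psi(s)}\Big\{c+\int_0^\infty\frac{\dd\mu_+(\lambda)}{\lambda+s}
+\int_0^\infty\frac{\dd\mu_-(\lambda)}{\lambda-s}\Big\},
\]
with $c\ge0$, $\mu_\pm\ge0$ and $\Psi$ a Laguerre--P\'olya function. The expression in braces
becomes a Pick function on multiplication by $s$. Hence $f$, $f'$ and all iterated integrals of
$f$ are admissible. This covers every stable density \cite{K}.
\item[(c)] Let $p>-1$ and $x_-=(-x)_+$. By Lemma \ref{lem-pow}, every real combination
$ax_+^p+bx_-^p$ is admissible unless it is a polynomial. For $a\neq b$ and noninteger $p>1$ we
know of no earlier solution of the extremal problem on $\R$.
\end{itemize}

Theorem \ref{thmC} is proved by counting sign changes, and condition \eqref{adm} marks the exact
limit of that method. We say that $u$ \emph{has at most $m$ sign changes} if $Qu\ge0$ almost
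everywhere for some nonzero real polynomial $Q$ of degree at most $m$ with only real zeros. This
property is preserved by almost everywhere limits. For continuous $u$ it means that $u$ is not
alternately positive and negative at $m+2$ points.

\begin{theorem}\label{thmD}
Let $f$ be tempered and not a polynomial. The following are equivalent.
\begin{itemize}
\item[(i)] The function $f$ is admissible.
\item[(ii)] There is an integer $n_0\ge0$ such that $f-P$ has at most $n+2$ sign changes whenever
$n\ge n_0$ and $P$ is a real polynomial of degree at most $n$.
\end{itemize}
\end{theorem}

In section 8 we apply Theorem \ref{thmC} to Hermitian forms. For instance, if
$|\xi_m-\xi_n|\ge\delta$ for $m\ne n$, we obtain the sharp inequality
\begin{equation}\label{clausen}
\Big|\sum_{m\ne n}a_m\overline a_n\frac{\sgn(\xi_m-\xi_n)}{|\xi_m-\xi_n|^2}\Big|
\le\frac{C}{\delta^2}\sum_n|a_n|^2,\qquad
C=2\sum_{k=1}^\infty\frac{\sin(k\pi/3)}{k^2}=2.0298\ldots.
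\end{equation}

Several of the ideas we use are due to others. Littmann \cite{L1} proved the bound in Theorem
\ref{thmD}(ii) for analytic variation diminishing functions. Periodic bounds of this kind, for
integrals of absolutely monotone kernels, go back to Dzyadyk \cite{D}, and Doronin and Ligun
\cite{DL} studied the periodic one-sided problem for fractional Bernoulli kernels. The link
between one-sided approximation and quadrature is classical \cite{BD}. Vinogradov \cite{Vi} used
periodization with a large period to pass from the circle to the line in two-sided approximation
problems. The factorization \eqref{adm}, and the use of a Post-type inversion formula in section
7, are modelled on \cite{KS}. Finitely many monotonicity conditions, placed on $\tf$ rather than
on $f$, occur in Sz.-Nagy's work on two-sided approximation \cite{N}.

We do not describe all functions whose extremals interpolate on a lattice. Indeed, Theorem
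\ref{thmA} supplies examples that are not admissible. Nor do we treat weights or several variables.

\section{Interpolation on a lattice}

Let $F$ be an entire function of exponential type at most $2\pi$ that is integrable on $\R$, and
let $\alpha$ be real. Then (see \cite[section 6]{CV} and \cite[Theorem 9]{V})
\begin{equation}\label{poisson}
\sum_{a\in\alpha+\Z}F(a)=\int_{-\infty}^\infty F(x)\dd x,\qquad\sum_{a\in\alpha+\Z}F'(a)=0,
\end{equation}
and
\begin{equation}\label{hermite}
F(z)=\Big(\frac{\sin\pi(z-\alpha)}{\pi}\Big)^2\sum_{a\in\alpha+\Z}\Big\{\frac{F(a)}{(z-a)^2}+\frac{F'(a)}{z-a}\Big\}.
\end{equation}
The following criterion is the standard one.

\begin{lemma}\label{lem-crit}
Let $f$ be differentiable on $\R\setminus\{x_0\}$, with $f(x_0)=\liminf_{x\to x_0}f(x)$. Let $G$
be a minorant of type $2\pi$ such that $f-G$ is integrable and $G=f$ on $\alpha+\Z$. Then $G'=f'$
on $(\alpha+\Z)\setminus\{x_0\}$, and $G$ is the unique extremal minorant.
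\end{lemma}

\begin{proof}
The first assertion holds because $f-G$ has a minimum at each node. Let $\widetilde G$ be a
minorant with $f-\widetilde G$ integrable, and put $F=G-\widetilde G$. Then $F\ge0$ on
$\alpha+\Z$, so $\int F\ge0$ by \eqref{poisson}. If $\int F=0$, then $\widetilde G=f$ on
$\alpha+\Z$, and the first assertion applies to $\widetilde G$. Thus $F'$ vanishes at all nodes
but at most one, and so at all of them by \eqref{poisson}. Now $F=0$ by \eqref{hermite}.
\end{proof}

Let $f$ be even, continuous, compactly supported, and differentiable away from $0$. Put $f'(0)=0$,
and for $h>0$ define
\begin{align*}
G_h(z)&=\Big(\frac{h\cos(\pi z/h)}{\pi}\Big)^2\sum_{a\in h(\Z+\frac12)}\Big\{\frac{f(a)}{(z-a)^2}+\frac{f'(a)}{z-a}\Big\},\\
H_h(z)&=\Big(\frac{h\sin(\pi z/h)}{\pi}\Big)^2\sum_{a\in h\Z}\Big\{\frac{f(a)}{(z-a)^2}+\frac{f'(a)}{z-a}\Big\}.
\end{align*}
These entire functions have type at most $2\pi/h$. They are integrable on $\R$ because $f'$ is odd.
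Fix $x>0$ and write
\begin{equation}\label{w}
w(a)=2a\,\frac{f(x)-f(a)}{x^2-a^2}\qquad(a\ge0).
\end{equation}
We use the partial fraction expansions of $\sec^2$ and $\csc^2$, and we combine the terms at $a$ and
$-a$. If $x$ is not a node, this gives
\begin{align}
f(x)-G_h(x)&=\Big(\frac{h\cos(\pi x/h)}{\pi}\Big)^2S(h),&S(h)&=\sum_{n=0}^\infty w'(nh+\hh h),\label{S}\\
f(x)-H_h(x)&=\Big(\frac{h\sin(\pi x/h)}{\pi}\Big)^2S_0(h),&S_0(h)&=\hh w'(0)+\sum_{n=1}^\infty w'(nh).\label{S0}
\end{align}

\begin{lemma}\label{lem-cubic}
If $f(x)=(1-|x|)_+^3$, then $G_h\le f\le H_h$ on $\R$ for every $h>0$.
\end{lemma}

\begin{proof}
By symmetry and continuity it suffices to show that $S(h)\ge0\ge S_0(h)$ when $x>0$ and $x\ne1$. Then
$w$ is twice continuously differentiable, $w''$ is Lipschitz, $w(0)=0$, and $w^{(j)}(a)=O(a^{-j-1})$ as
$a\to\infty$. In particular $\int_0^\infty w'=0$. The error formula for the trapezoidal rule gives
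$S_0(h)=O(h)$. As $S_0(h)=S_0(h/2)-S(h)$, it follows that
\[
S_0(h)=-\sum_{j=0}^\infty S(2^{-j}h).
\]
So we need only prove that $S(h)\ge0$ for all $h$.

Let $A$ and $B$ be the negative and positive parts of $w'''$, so that $w'''=B-A$. Put
$M=\int_0^\infty B$. Then $\int_0^\infty A=w''(0)+M$. Let $d(a)$ be the distance from $a$ to $h\Z$.
The error formula for the midpoint rule gives
\begin{equation}\label{peano}
2hS(h)=\int_0^\infty d(a)^2\{A(a)-B(a)\}\dd a\ge\int_0^\infty d(a)^2A(a)\dd a-\tfrac14h^2M.
\end{equation}
We will see that $A$ is nonincreasing. For every $c>0$ we have
\[
\int_0^c\big\{d(a)^2-\tfrac1{12}h^2\big\}\dd a\ge-\frac{h^3}{36\sqrt3}\ge-\frac{h^3}{60}.
\]
Hence \eqref{peano} and the second mean value theorem yield
\begin{equation}\label{keybound}
24h^{-1}S(h)\ge w''(0)-2M-\tfrac15hA(0).
\end{equation}

\emph{Case 1: $x>1$.} Here $w=0$ on $[1,\infty)$. On $[0,1]$ we have $w(a)=-2a(1-a)^3/(x^2-a^2)$, and
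partial fractions give
\[
w''(a)=-4+\frac{2(x-1)^3}{(x-a)^3}+\frac{2(x+1)^3}{(x+a)^3}.
\]
Thus $w'''$ is increasing on $[0,1]$, so $A$ is nonincreasing and $M=-\min w''$. Also
\[
w''(0)=12x^{-2},\qquad A(0)=12(3x^2+1)x^{-4}\le48x^{-2}.
\]
By H\"older's inequality $w''\ge-4+4\rho^4$ on $[0,1]$, where
\[
\rho=\hh\big\{(1-x^{-1})^{3/4}+(1+x^{-1})^{3/4}\big\}=1-\sum_{j=1}^\infty c_jx^{-2j}.
\]
The $c_j$ are positive and their sum is $1-2^{-1/4}<\frac16$. Therefore
$\rho^4\ge(1-\frac16x^{-2})^4\ge1-\frac23x^{-2}$, and $M\le\frac83x^{-2}$. If $h\le\frac35$, the right
side of \eqref{keybound} is at least $(12-\frac{16}3-\frac{144}{25})x^{-2}>0$. If $h>\frac35$, every term
of $S(h)$ is nonnegative, because for $\frac3{10}\le a<1$ we have $w(a)<0$ and
\[
\frac{w'(a)}{w(a)}=\frac1a-\frac3{1-a}+\frac{2a}{x^2-a^2}\le\frac{1-3a-2a^2}{a(1-a^2)}<0.
\]

\emph{Case 2: $0<x<1$.} On $[1,\infty)$ we have $w(a)=-(1-x)^3\{(a-x)^{-1}+(a+x)^{-1}\}$, so $w'$ and
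$w'''$ are positive there. This settles the range $h\ge2$. On $[0,1]$ we have
\[
w(a)=-\frac{2a}{a+x}\big\{(1-x)^2+(1-x)(1-a)+(1-a)^2\big\},
\]
and therefore
\[
w''(a)=-4+\frac{4x(3+x^2)}{(a+x)^3},\qquad A(a)=\frac{12x(3+x^2)}{(a+x)^4}.
\]
Again $A$ is nonincreasing and $w''(0)=12x^{-2}$. Since $(1+x)^3\ge8x^2$, we have
\begin{equation}\label{Mbound}
M=-w''(1)=\frac{4(1+3x^2)}{(1+x)^3}\le\frac{3+x^2}{2x^2}.
\end{equation}
If $h\le\frac45x$, the right side of \eqref{keybound} is at least $\{12-\frac{73}{25}(3+x^2)\}x^{-2}>0$.
If $\frac45x\le h\le2$, we use
\[
\int_0^\infty d(a)^2A(a)\dd a\ge\int_0^{h/2}a^2A(a)\dd a=\frac{4(3+x^2)h^3}{(h+2x)^3}.
\]
By \eqref{peano} it is enough to check that $16(3+x^2)h(h+2x)^{-3}\ge M$. As a function of $h$ the left
side increases and then decreases, so only the endpoints matter. At $h=\frac45x$ it equals
$\frac{200}{343}(3+x^2)x^{-2}$, and at $h=2$ it equals $4(3+x^2)(1+x)^{-3}$. Both values are at least
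$M$, by \eqref{Mbound}.
\end{proof}

\section{Pick functions and Laguerre--P\'olya functions}

Every Pick function has a representation (see \cite[Chapter II]{Do})
\begin{equation}\label{nev}
\varphi(s)=a+bs+\int_{-\infty}^\infty\frac{1+\lambda s}{\lambda-s}\dd\rho(\lambda),
\end{equation}
with $a$ real, $b\ge0$, and $\rho$ a finite positive measure. It follows that
\begin{equation}\label{pickbound}
|\varphi(s)|\le3|\varphi(i)|\,\frac{1+|s|^2}{\Im s}.
\end{equation}
If $\varphi\not\equiv0$, then $\varphi$ has no zeros in $\U$ and $-1/\varphi$ is a Pick function. Every
Laguerre--P\'olya function has the form (see \cite[Chapter III]{HW})
\begin{equation}\label{had}
\Psi(s)=cs^me^{-\kappa s^2+\beta s}\prod_j\Big(1-\frac s{\lambda_j}\Big)e^{s/\lambda_j},
\end{equation}
with real parameters, $\kappa\ge0$ and $\sum\lambda_j^{-2}<\infty$. In particular $|\Psi(iy)|$ is positive and
nondecreasing for $y>0$.

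\begin{lemma}\label{lem-dec}
Let $f$ be admissible. Then $f=f_0+f_1$, where $f_0$ is a real entire function of exponential type at most
$\pi$, and $f_1$ is integrable, with $\tf_1(0)=0$ and $\tf_1=\tf$ for $|t|\ge\frac12$. There is a point $x_0$
such that $f_1$ is smooth on $\R\setminus\{x_0\}$, and $f_1$ and its derivatives decrease rapidly at infinity.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, real and even, equal to $0$ for $|t|\le\frac14$ and to $1$ for $|t|\ge\frac12$. Define
$f_1$ by $\tf_1=\chi\tf$. Then $f_0=f-f_1$ is as stated, by the Paley--Wiener--Schwartz theorem. In the region
$|\arg s-\frac\pi2|\le\frac\pi4$, $|s|\ge1$, we have $\varphi(s)=O(|s|)$ by \eqref{pickbound}, and
$\Psi'(s)/\Psi(s)=O(|s|)$ by \eqref{had}.

Suppose first that $\Psi(s)$ is $e^{x_0s}$ times a polynomial. By Cauchy's inequalities, the $k$th derivative
of $e(x_0t)\tf_1(t)$ is $O(|t|^{1-k})$. Hence $(x-x_0)^kf_1^{(j)}(x)$ is bounded and continuous when $k\ge j+3$.
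As $f_1=f-f_0$ is locally integrable, the lemma follows in this case.

Otherwise $|\Psi(iy)|$ grows faster than any power of $y$. For large $t$ we have
$|\Psi(s)|\gg|\Psi(2\pi it)|$ on the disk $|s-2\pi it|\le t^{-1}$. Cauchy's inequalities now show that $\tf_1$,
and so $f_1$, is a Schwartz function, and any $x_0$ will do.
\end{proof}

It follows that \eqref{q}, with $\delta=1$, is the Fourier series of
\begin{equation}\label{qper}
q_1(x)=\sum_{n\in\Z}f_1(x+n).
\end{equation}
This function is smooth away from $x_0+\Z$, and it is bounded below if and only if $f$ is locally bounded below.
The corresponding facts for other values of $\delta$ follow by dilation.

\begin{lemma}\label{lem-pow}
Let $\sigma>0$ and let $\theta$ be real. A tempered function with $\tf(t)=e^{i\theta}t^{-\sigma}$ on $(0,\infty)$
is admissible.
\end{lemma}

\begin{proof}
With $s=2\pi it$ we have $\tf(t)=(2\pi)^\sigma e^{i\eta}s^{-\sigma}$, where $\eta=\theta+\frac12\pi\sigma$. Write
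$\sigma=m-\gamma$, with $m\ge1$ an integer and $0\le\gamma<1$. On $\U$ the arguments of $e^{i\eta}s^{\gamma-1}$ and
$e^{i\eta}s^{\gamma}$ lie in $[\eta-(1-\gamma)\pi,\eta]$ and $[\eta,\eta+\gamma\pi]$, respectively. One of these
intervals has no multiple of $\pi$ in its interior, and the corresponding function is a Pick function up to sign.
We take $\Psi$ to be a real multiple of $s^{m-1}$ or $s^m$.
\end{proof}

\begin{lemma}\label{lem-closed}
Let $\varphi_j$ be Pick functions, and let $P_j$ be nonzero real polynomials with only real zeros. Suppose that
$\varphi_j/P_j$ converges locally uniformly on the positive imaginary axis to a function $R\not\equiv0$. Then
$R=\varphi/\Psi$, with $\varphi\not\equiv0$ a Pick function and $\Psi$ a Laguerre--P\'olya function.
\end{lemma}

\begin{proof}
After a dilation we may assume that $R$ has no zeros on a segment $I=[i,iy_1]$ with $y_1>1$. Normalize so that
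$|P_j(i)|=1$. By \eqref{pickbound} we may pass to a subsequence along which $\varphi_j$ tends to a Pick function
$\varphi$, with $|\varphi(i)|=|R(i)|\ne0$. Then $P_j$ tends uniformly on $I$ to the nonvanishing function $\varphi/R$.

Let $\chi_j(s)=-P_j'(s)/P_j(s)=\sum(\lambda-s)^{-1}$, where $\lambda$ runs over the zeros of $P_j$. This is a Pick
function, and $\int_i^s\chi_j$ is bounded as $j\to\infty$ for each $s$ in $I$. If $\chi_j(i)$ were unbounded, a
subsequence of $\chi_j/|\chi_j(i)|$ would tend to a function with modulus $1$ at $i$ whose integrals along $I$ all
vanish. This is impossible, so $|\chi_j(i)|\le C$. Taking imaginary parts gives $\sum|\lambda-i|^{-2}\le C$. From
the inequality $|1-z|\le\exp(-\Re z+\frac12|z|^2)$ we get
\[
|P_j(s)|=\prod\Big|1-\frac{s-i}{\lambda-i}\Big|\le\exp\big\{C|s-i|+\hh C|s-i|^2\big\}.
\]
Hence a subsequence of $P_j$ converges locally uniformly on $\C$, and its limit is the required $\Psi$.
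\end{proof}

\section{Extremal trigonometric polynomials}

Fix $L>0$, and let $\T_N$ be the space of real trigonometric polynomials with period $L$ and degree at most $N$.
For a piecewise continuous function $u$ of period $L$, let $Z(u)$ be the supremum of the even integers $2m$ such
that $u$ is alternately positive and negative at points of continuity $y_1<\dots<y_{2m}<y_1+L$. Write
$D=\mathrm{d}/\mathrm{d}x$. If $u$ is continuous and piecewise $C^1$ and $\lambda$ is real, then
\begin{equation}\label{rolle}
Z(u)\le Z\big((D-\lambda)u\big).
\end{equation}
To see this, note that $e^{-\lambda x}u(x)$ alternates in sign at $y_1,\dots,y_{2m},y_1+L$, and consider its
derivative between consecutive points.

Define functions $\kappa_\lambda$ of period $L$ by
\[
\kappa_\lambda(x)=\frac{e^{\lambda x}}{e^{\lambda L}-1}-\frac1{\lambda L}\quad(\lambda\ne0),\qquad
\kappa_0(x)=\frac xL-\frac12,\qquad\text{for }0<x<L.
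\]
They depend continuously on $\lambda$, they have a jump at $0$, and they satisfy
$(D-\lambda)\kappa_\lambda=L^{-1}$ on $(0,L)$. Their Fourier series are
\[
\frac1L\sum_{k\ne0}\frac{e(kx/L)}{\lambda-2\pi ik/L}.
\]

\begin{lemma}\label{lem-base}
Let $\phi$ be a nonempty finite sum $\sum c_j\kappa_{\lambda_j}$ with all $c_j>0$. Then $Z(\phi-T)\le2N+2$ for
every $T$ in $\T_N$.
\end{lemma}

\begin{proof}
It suffices to show that $\phi-T$ cannot vanish at $2N+2$ distinct points of $(0,L)$. Fix such a set of points. A
nonzero element of $\T_N$ has at most $2N$ zeros in a period, so the values of $\T_N$ at these points fill a hyperplane
in $\R^{2N+2}$. Let $\Lambda$ be a linear functional having this hyperplane as its kernel.

Suppose that $\Lambda(\kappa_\lambda)=0$. Then $\kappa_\lambda-T$ vanishes at all the points, for some $T$ in $\T_N$. By
Rolle's theorem the trigonometric polynomial $(D-\lambda)(\kappa_\lambda-T)$ has $2N+1$ zeros in $(0,L)$, so it is zero.
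Then $\kappa_\lambda-T$ is a multiple of $e^{\lambda x}$ on $(0,L)$, and as it has a zero it vanishes identically. This
contradicts the jump of $\kappa_\lambda$. Therefore the continuous function $\lambda\mapsto\Lambda(\kappa_\lambda)$ has
constant sign on $\R$, and $\Lambda(\phi)\ne0$.
\end{proof}

For admissible $f$ and $\epsilon>0$ we define
\[
F_{L,\epsilon}(x)=\frac1L\sum_{k\ne0}\tf(k/L)\,e^{-\pi\epsilon k^2/L^2}e(kx/L).
\]
This function is real analytic. It is not a trigonometric polynomial, because $\tf(t)\neq0$ for $t\ne0$.

\begin{lemma}\label{lem-count}
For every $N\ge0$ and every $T$ in $\T_N$ we have $Z(F_{L,\epsilon}-T)\le2N+2$.
\end{lemma}

\begin{proof}
Consider the closed convex cone generated by the functions $(\lambda-s)^{-1}$, $\lambda\in\R$, under locally uniform
convergence on $\U$. It contains $\pm1$, the limits of $|\lambda|/(\lambda-s)$ as $\lambda\to\pm\infty$. It also contains
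$s$, the limit of $\frac12\lambda^2\{(\lambda-s)^{-1}+(-\lambda-s)^{-1}\}$. By \eqref{nev} it contains every Pick function.
So $\varphi$ is a limit of finite sums $\varphi_j(s)=\sum c/(\lambda-s)$ with positive coefficients $c$. Let
$\phi_j=\sum c\,\kappa_\lambda$ be the corresponding periodic functions.

Let $P_j\to\Psi$ be real polynomials with only real zeros, and put
\[
\Psi_j(s)=P_j(s)\Big(1-\frac{\epsilon s^2}{4\pi j}\Big)^j,\qquad
F_j(x)=\frac1L\sum_{k\ne0}\frac{\varphi_j(2\pi ik/L)}{\Psi_j(2\pi ik/L)}\,e(kx/L).
\]
Then $\Psi_j$ has only real zeros and $\Psi_j(D)F_j=\phi_j$. Repeated use of \eqref{rolle}, followed by Lemma
\ref{lem-base}, gives
\[
Z(F_j-T)\le Z\big(\phi_j-\Psi_j(D)T\big)\le2N+2.
\]
The coefficients of $F_j$ tend to those of $F_{L,\epsilon}$. They are $O(|k|^{-3})$ uniformly in $j\ge2$, by
\eqref{pickbound}, the monotonicity of $|P_j(iy)|$, and the inequality
$(1+\pi\epsilon t^2/j)^j\ge(1+\pi\epsilon t^2/2)^2$. Hence $F_j\to F_{L,\epsilon}$ uniformly, and the bound passes to
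the limit.
\end{proof}

\begin{lemma}\label{lem-trig}
For every $N\ge0$ there exist $T$ in $\T_N$ and a real number $\alpha$ such that $T\le F_{L,\epsilon}$ on $\R$, with
equality on $\alpha+L(N+1)^{-1}\Z$.
\end{lemma}

\begin{proof}
Write $F=F_{L,\epsilon}$. By compactness there is a $T\le F$ in $\T_N$ for which $\int_0^LT$ is maximal. As $F-T$ is
analytic and not zero, it has finitely many zeros $z_1,\dots,z_J$ in a period. For small $\eta>0$ we have
$Z(F-T-\eta)\ge2J$, so $J\le N+1$ by Lemma \ref{lem-count}.

There are weights $w_j\ge0$ such that
\begin{equation}\label{quad}
\frac1L\int_0^LU(x)\dd x=\sum_{j=1}^Jw_jU(z_j)\qquad\text{for all $U$ in $\T_N$}.
\end{equation}
For otherwise Farkas' lemma gives a $U$ with positive integral and $U(z_j)\le0$ for all $j$. After subtracting a small
constant we may assume that $U(z_j)<0$. Then $T+\eta U\le F$ for small $\eta>0$, contrary to the choice of $T$.

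By \eqref{quad}, the matrix with entries $\sqrt{w_j}\,e(kz_j/L)$, where $0\le k\le N$ and $1\le j\le J$, has $N+1$
orthonormal rows. So $J=N+1$ and the matrix is unitary. In particular every $w_j$ is positive, and
$\sum_{k=0}^Ne\big(k(z_i-z_j)/L\big)=0$ for $i\ne j$. Hence the points $z_j$ are equally spaced.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

In Theorem \ref{thmA} we may assume that $\delta=1$. Since $f''$ is convex and $f'\to0$, the function $f''$ decreases
to $0$. Hence $f''(x)=\int_0^\infty(t-x)_+\dd\nu(t)$ for a positive measure $\nu$ on $(0,\infty)$. With
$\omega_t(x)=\frac16(t-|x|)_+^3$, two integrations give
\begin{equation}\label{mix}
f(x)=f(1)+\int_0^\infty\{\omega_t(x)-\omega_t(1)\}\dd\nu(t).
\end{equation}
The integrand is nonnegative for $|x|\le1$ and nonpositive for $|x|\ge1$.

Write $\Delta(f)$ for the right side of \eqref{A1}. Its terms are nonnegative by convexity. For $n\ge1$ the $n$th term is
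at most $f''(n)$, and $f$ is even and locally integrable, so $\Delta(f)<\infty$. By Lemma \ref{lem-cubic} and a dilation,
$\omega_t$ has an integrable minorant $\Gamma_t$ of type $2\pi$ that agrees with it on $\Z+\frac12$. By \eqref{poisson},
the function $E_t=\omega_t-\Gamma_t\ge0$ has integral $\Delta(\omega_t)$. Put $E=\int_0^\infty E_t\dd\nu(t)$. Then
\eqref{mix} and Tonelli's theorem give
\[
\int_{-\infty}^\infty E(x)\dd x=\int_0^\infty\Delta(\omega_t)\dd\nu(t)=\Delta(f).
\]

Let $f^{[j]}$ and $E^{[j]}$ be obtained from $f$ and $E$ by restricting $\nu$ to $[j^{-1},j]$. Then
$G^{[j]}=f^{[j]}-E^{[j]}$ is a constant plus a finite interpolation sum, so its Fourier transform is supported in $[-1,1]$.
We have $E^{[j]}\to E$ in $L^1(\R)$, and $f^{[j]}\to f$ pointwise, with $|f^{[j]}-f(1)|\le|f-f(1)|$. As $f(x)=O(|x|)$ at
infinity, $G^{[j]}\to f-E$ in the sense of tempered distributions. Hence $f-E$ agrees almost everywhere with a real entire
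function $G$ of type at most $2\pi$. Convolution with a Schwartz function whose Fourier transform is $1$ near $[-1,1]$ shows
that $G^{[j]}\to G$ pointwise. Therefore $G\le f$, with equality on $\Z+\frac12$. Now Lemma \ref{lem-crit} completes the
proof of (i).

If $f(0)<\infty$, the same argument applies with the majorants from Lemma \ref{lem-cubic}, and with $\Delta(f)$ replaced by
the right side of \eqref{A2}. Lemma \ref{lem-crit}, applied to $-f$, then gives (ii). This proves Theorem \ref{thmA}.

Now let $f(x)=(1-|x|)_+^p$ with $2<p<3$, and put $h=\delta^{-1}$. By Lemma \ref{lem-crit}, \eqref{poisson} and
\eqref{hermite}, a minorant or majorant of the kind described in Theorem \ref{thmB} must equal $G_h$ or $H_h$, respectively.
We take $x=1$ in \eqref{w}, so that
\[
w(a)=-(1-a)_+^{p-1}+\frac{(1-a)_+^p}{1+a}.
\]
As $\int_0^\infty w'=0$, the sums $S(h)$ and $S_0(h)$ are $h^{-1}$ times the errors of the midpoint and trapezoidal rules for
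$w'$. The second term of $w$ has an integrable third derivative, so it contributes $O(h)$. Fix $0<\theta<1$, and let $h\to0$
through values for which the largest node below $1$ is $1-\theta h$. For the first term of $w$ we use the Euler--Maclaurin
expansion of $\sum_j(j+\theta)^{p-2}$. We find that $S(h)$, and likewise $S_0(h)$, equals
\[
(p-1)\,\zeta(2-p,\theta)\,h^{p-2}+O(h),
\]
where $\zeta(\cdot,\theta)$ is the Hurwitz zeta-function. By Hurwitz's Fourier expansion, $\theta\mapsto\zeta(2-p,\theta)$ is a
nonzero continuous function with mean zero on $(0,1)$, so it takes both signs. As $p-2<1$, the identities \eqref{S} and
\eqref{S0} show that $G_h(1)>f(1)$ for some arbitrarily small $h$, and that $H_h(1)<f(1)$ for some arbitrarily small $h$. This
proves Theorem \ref{thmB}.

\section{Proof of Theorem \ref{thmC}}

It suffices to treat minorants with $\delta=1$. Write $q=q_1$. By \eqref{qper} this function is bounded below, and with our
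convention it is lower semicontinuous. So it attains a finite minimum at some point $\alpha$.

For each positive integer $L$ we apply Lemma \ref{lem-trig} with $N=L-1$ and $\epsilon=L^{-1}$. We obtain a function
$E_L=F_{L,\epsilon}-T\ge0$ that vanishes on a coset $\alpha_L+\Z$. As $F_{L,\epsilon}$ has mean zero and $T$ has degree less than
$L$, we get
\[
-\int_0^LE_L(x)\dd x=\sum_{j=1}^{L}T(\alpha_L+j)=\sum_{j=1}^{L}F_{L,\epsilon}(\alpha_L+j)
=\sum_{k\ne0}\tf(k)e^{-\pi\epsilon k^2}e(k\alpha_L).
\]
The last sum is a value of the convolution of $q$ with a Gaussian probability density, so it is at least $q(\alpha)$. Hence the
restrictions of $E_L$ to $[-\frac12L,\frac12L]$ have mass at most $-q(\alpha)$. Along a subsequence they converge in the weak-$*$
sense to a positive measure $E$, of mass at most $-q(\alpha)$.

Let $\psi$ be a Schwartz function such that $\widehat\psi$ has compact support in $\{|t|>1\}$. Then
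\[
\int_{-\infty}^\infty E_L(x)\psi(x)\dd x=\frac1L\sum_{k}\tf(k/L)e^{-\pi\epsilon k^2/L^2}\widehat\psi(-k/L)
\longrightarrow\int_{-\infty}^\infty\tf(t)\widehat\psi(-t)\dd t.
\]
The contribution of $|x|>\frac12L$ to the left side tends to $0$, because $E_L$ has bounded mass on each period. Therefore
$\widehat E=\tf$ for $|t|>1$. By the Paley--Wiener--Schwartz theorem, $G=f-E$ is a real entire function of exponential type at most
$2\pi$. In particular $E=f-G$ is a nonnegative integrable function, and $G$ is a minorant.

By continuity $\widehat E(k)=\tf(k)$ for all integers $k\ne0$. Comparing Fourier coefficients, we find that
\begin{equation}\label{Eper}
\sum_{n\in\Z}E(x+n)=q(x)+\int_{-\infty}^\infty E(y)\dd y
\end{equation}
for almost all $x$. The left side is nonnegative, so $\int E\ge-q(\alpha)$. Hence $\int E=-q(\alpha)$. Now \eqref{Eper} gives
\[
0\le E(x+n)\le q(x)-q(\alpha)
\]
for all integers $n$ and almost all $x$, and so by continuity for all $x$ outside $x_0+\Z$. We let $x\to\alpha$ along a sequence on
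which $q(x)\to q(\alpha)$, and we conclude that $G=f$ on $\alpha+\Z$. Lemma \ref{lem-crit} completes the proof.

The function $G-f_0=f_1-E$ is integrable, so \eqref{hermite} gives the formula
\begin{equation}\label{Gformula}
G(z)=f_0(z)+\Big(\frac{\sin\pi(z-\alpha)}{\pi}\Big)^2\sum_{a\in\alpha+\Z}\Big\{\frac{f_1(a)}{(z-a)^2}+\frac{f_1'(a)}{z-a}\Big\}.
\end{equation}
If $x_0$ is a node, then $f_1'(x_0)$ is to be read as the number for which $\sum_af_1'(a)=0$.

\section{Proof of Theorem \ref{thmD}}

Let $K$ be as in the definition of a tempered function. For $\epsilon>0$ let $g$ be the convolution of $f$ with
$\epsilon^{-1/2}e^{-\pi x^2/\epsilon}$, so that $\widehat g(t)=e^{-\pi\epsilon t^2}\tf(t)$. The function $g$ is entire, and $g$ and
each of its derivatives are $O((1+|z|)^K)$ in horizontal strips. As $\epsilon\to0$ we have $g\to f$ almost everywhere.

Assume that $f$ is admissible. By \eqref{pickbound} and \eqref{had}, the function \eqref{adm} is bounded by a power of $t^{-1}$ near
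$0$. A distribution supported at $0$ is annihilated by a power of $t$. So for all large $N$ the distribution $t^{2N+1}\tf(t)$ is a
continuous function on $\R$, and it has polynomial growth. Let $P$ have degree at most $2N$, and put
\[
\mathcal D_L=\prod_{|j|\le N}(D-2\pi ij/L).
\]
The real solutions of $\mathcal D_Lu=0$ are the elements of $\T_N$. For $|k|>N$ the operator $\mathcal D_L$ multiplies $e(kx/L)$ by a
number of modulus at most $|2\pi k/L|^{2N+1}$. By dominated convergence, as $L\to\infty$,
\[
\mathcal D_LF_{L,\epsilon}(x)\longrightarrow\int_{-\infty}^\infty(2\pi it)^{2N+1}\widehat g(t)e(tx)\dd t=D^{2N+1}(g-P)(x),
\]
locally uniformly in $x$. Choose $T_L$ in $\T_N$ so that $F_{L,\epsilon}-T_L$ and $g-P$ have the same derivatives of orders $0,\dots,2N$
at the origin. Solutions of a linear differential equation depend continuously on its coefficients and its right side. Hence
$F_{L,\epsilon}-T_L\to g-P$ locally uniformly. By Lemma \ref{lem-count}, $g-P$ has at most $2N+2$ sign changes. Letting $\epsilon\to0$, we
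obtain (ii) for $n=2N$.

Next let $n=2N-1\ge K$. By taking limits we may assume that $P$ has degree exactly $n$. We know that $Q(f-P)\ge0$ for a polynomial $Q$ of
degree at most $2N+2$. As $f$ is tempered, $|f|<|P|$ on sets of positive measure arbitrarily near $+\infty$ and $-\infty$. So $QP$ is
negative near both ends of the line, and $Q$ has odd degree. Thus its degree is at most $2N+1=n+2$. This proves that (i) implies (ii).

For the rest of this section we assume (ii). Let $P$ have degree at most $n$, where $n\ge n_0$. We claim that
\begin{equation}\label{strict}
g-P\ \text{ has at most $n+2$ real zeros, counted with multiplicity.}
\end{equation}
Indeed, for some polynomial $P_1$ of degree at most $n$ we have
\[
\epsilon^{1/2}e^{\pi x^2/\epsilon}\{g(x)-P(x)\}=\int_{-\infty}^\infty e^{2\pi xy/\epsilon}e^{-\pi y^2/\epsilon}\{f(y)-P_1(y)\}\dd y.
\]
Take $Q$ of degree at most $n+2$, with only real zeros, such that $Q(f-P_1)\ge0$. The operator $Q(\epsilon D/2\pi)$ turns the right side into
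a positive function. By Rolle's theorem each of its first order factors removes at most one zero, and \eqref{strict} follows.

Put $l=\max\{n_0+1,K+2\}$ and let $m\ge l$. For $\bx=(x_0,\dots,x_m)$ in $\R^{m+1}$ we write $g[\bx]$ for the divided difference of $g$,
repeated nodes being allowed. Then
\begin{equation}\label{dd}
g[\bx]=0\quad\text{implies that}\quad g[\bx,y]\ne0\ \text{ for all real }y.
\end{equation}
For if both vanished, the polynomial interpolating $g$ at these $m+2$ nodes would have degree at most $m-1$, contrary to \eqref{strict}.

\begin{lemma}\label{lem-zeros}
For $m\ge l$ the function $g^{(m)}$ has at most $m+1$ real zeros, and they are simple.
\end{lemma}

\begin{proof}
The zeros are simple by \eqref{dd}. Also by \eqref{dd}, the function $g[\bx,0]+ig[\bx]$ does not vanish on $\R^{m+1}$, so it has a smooth
argument $\theta(\bx)$. This argument is a multiple of $\pi$ exactly where $g[\bx]=0$. At such a point \eqref{dd} gives
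\[
\frac{\partial\theta}{\partial x_j}=\frac{g[\bx,x_j]}{g[\bx,0]}>0\qquad\text{for each }j.
\]
Consider a polygonal path along which every coordinate is nondecreasing. The number of zeros of $g[\bx]$ on the path, after its initial
point, equals the increase in the integer part of $\theta/\pi$. So this number depends only on the endpoints.

We join $(a,\dots,a)$ to $(b,\dots,b)$ in two ways. Along the diagonal we count the zeros of $g^{(m)}$ in $(a,b]$. The other path raises one
coordinate at a time. Each of its $m+1$ segments carries at most one zero, since two zeros that differ in just one coordinate would
contradict \eqref{dd}.
\end{proof}

Let $Q_m$ be a real polynomial whose zeros are simple and are the real zeros of $g^{(m)}$, with its sign chosen so that $Q_mg^{(m)}\ge0$ on
$\R$. For $z$ in $\U$ define
\[
C_m(z)=\int_{-\infty}^\infty\frac{g(y)}{(y-z)^{m+1}}\dd y.
\]

\begin{lemma}\label{lem-pick}
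For $m\ge l$ the product $Q_mC_m$ is a Pick function.
\end{lemma}

\begin{proof}
We first show that $C_m$ has no zeros in $\U$. Suppose that $C_m(z)=0$, and consider the inner product with weight $|y-z|^{-2m-2}$ on $\R$.
Let $P$ be the orthogonal projection of $g$ onto the polynomials of degree at most $m-1$. By Cauchy's theorem
$\int P(y)(y-z)^{-m-1}\dd y=0$. Hence $g-P$ is also orthogonal to the real and imaginary parts of $(y-z)^{m+1}$, which have degrees $m+1$ and
$m$. So $g-P$ is orthogonal to all polynomials of degree at most $m+1$. But by \eqref{strict} it is not zero and has at most $m+1$ sign
changes. This is a contradiction.

Moving the path of integration to $\Im y=-1$ extends $C_m$ analytically to $\Im z>-1$, and shows that it has polynomial growth on
$\overline\U$. For real $x$ the conjugate of $C_m(x)$ is the integral over $\Im y=1$, so the residue theorem gives
\[
\Im C_m(x)=\pi g^{(m)}(x)/m!.
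\]
Let $\xi$ be a real zero of $g^{(m)}$. Subtracting from $g$ its Taylor polynomial of degree $m-1$ at $\xi$, we find that
\[
C_m(\xi)=\int_{-\infty}^\infty g[\xi,\dots,\xi,y]\dd y,
\]
where $\xi$ occurs $m+1$ times. By \eqref{dd} this number is not zero and has the sign of $g^{(m+1)}(\xi)$. Thus $C_m$ has no zeros in
$\overline\U$. Moreover, as $x$ increases, $\arg C_m(x)$ passes upward through a multiple of $\pi$ at each zero of $Q_m$, and it meets no
multiple of $\pi$ elsewhere. At each of these zeros the boundary value of $\arg Q_m$ drops by $\pi$. It follows that there is a branch of
$\log(Q_mC_m)$ on $\U$ whose imaginary part has boundary values $v(x)$ in $(0,\pi)$ away from the zeros of $Q_m$, and is bounded near those
zeros.

Let $\Theta$ be analytic on $\U$, with imaginary part equal to the Poisson integral of $v$. Then $e^\Theta$ is a Pick function. The imaginary
part of $\Omega=\log(Q_mC_m)-\Theta$ vanishes on $\R$, except at finitely many points near which it is bounded. By reflection $\Omega$ extends
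to a real entire function. Applying \eqref{pickbound} to $-e^{-\Theta}$, we get
\[
\Re\Omega(z)\le C\log(2+|z|)-\log|\Im z|.
\]
So the mean of $\max\{\Re\Omega,0\}$ on the circle $|z|=r$ is $O(\log r)$, and by the mean value property the same is true of $|\Re\Omega|$.
Hence $\Omega$ is a real constant, and $Q_mC_m$ is a positive multiple of $e^\Theta$.
\end{proof}

For $s$ in $\U$ we now put
\[
R_m(s)=\int_{-\infty}^\infty g(y)\Big(1+\frac{sy}m\Big)^{-m-1}\dd y=\frac{m^{m+1}(Q_mC_m)(-m/s)}{s^{m+1}Q_m(-m/s)}.
\]
The numerator is a Pick function of $s$, by Lemma \ref{lem-pick}. The denominator is a real polynomial with only real zeros, because $Q_m$ has
degree at most $m+1$ by Lemma \ref{lem-zeros}.

By Lemma \ref{lem-zeros} again, $|g^{(l)}|$ is monotone near $+\infty$ and near $-\infty$. A divided difference at $l+1$ equally spaced points
between $x/2$ and $x$ shows that $g^{(l)}=O(|x|^{K-l})$ at some point of that interval. By monotonicity $g^{(l)}(x)=O(|x|^{K-l})$, so $g^{(l)}$ is
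integrable. In particular $\widehat g$ and $\tf$ are continuous on $(0,\infty)$. For large $m$, integration by parts gives
\[
R_m(s)=\frac{m^l(m-l)!}{m!\,s^l}\int_{-\infty}^\infty g^{(l)}(y)\Big(1+\frac{sy}m\Big)^{l-m-1}\dd y.
\]
If $s=2\pi it$ then $|1+sy/m|\ge1$. By dominated convergence, $R_m(2\pi it)\to\widehat g(t)$ locally uniformly for $t>0$. Also
$\widehat g\to\tf$ locally uniformly for $t>0$ as $\epsilon\to0$. Finally, $\tf$ does not vanish identically on $(0,\infty)$, because $f$ is real
and not a polynomial. Lemma \ref{lem-closed} now shows that $f$ is admissible. This proves Theorem \ref{thmD}.

\section{Bounds for Hermitian forms}

Let $\xi_0,\dots,\xi_N$ be real numbers with $|\xi_m-\xi_n|\ge\delta$ for $m\ne n$, and let $a_0,\dots,a_N$ be complex numbers with
$\sum|a_n|^2=1$. The deduction of the next result from Theorem \ref{thmC} follows \cite[section 7]{CV}.

\begin{theorem}\label{thm-forms}
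If $f$ is admissible, then
\[
\inf q_\delta\le\sum_{m\ne n}a_m\overline a_n\,\tf(\xi_m-\xi_n)\le\sup q_\delta,
\]
where the infimum and supremum are taken over the points of continuity of $q_\delta$. Neither bound can be improved, whether or not it is finite.
\end{theorem}

\begin{proof}
If $\inf q_\delta$ is finite, then $f$ is locally bounded below. The function $E=f-G$ from Theorem \ref{thmC} satisfies
$\widehat E(0)=-\inf q_\delta$, and $\widehat E=\tf$ for $|t|\ge\delta$. The lower bound follows on expanding the inequality
\[
0\le\int_{-\infty}^\infty E(x)\Big|\sum_{m}a_me(-\xi_mx)\Big|^2\dd x.
\]
For the upper bound we replace $f$ by $-f$. If $\xi_n=n\delta$ and $a_n=(N+1)^{-1/2}e(n\delta x)$, the form is a Fej\'er mean of $q_\delta$ at $x$.
This tends to $q_\delta(x)$ at each point of continuity, so the bounds are sharp.
\end{proof}

\begin{corollary}\label{cor-forms}
Let $\sigma>0$, let $\theta$ be real, and put
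\[
c(x)=2\sum_{k=1}^\infty\frac{\cos(2\pi kx+\theta)}{k^\sigma}\qquad(0<x<1).
\]
Then
\[
\frac{\inf c}{\delta^\sigma}\le\sum_{m\ne n}a_m\overline a_n\,\frac{e^{i\theta\sgn(\xi_m-\xi_n)}}{|\xi_m-\xi_n|^\sigma}\le\frac{\sup c}{\delta^\sigma},
\]
and both bounds are sharp.
\end{corollary}

\begin{proof}
There is a tempered function $f$ with $\tf(t)=e^{i\theta\sgn t}|t|^{-\sigma}$ for $t\neq0$. If $\sigma$ is not an integer, it is a real combination of
$x_+^{\sigma-1}$ and $x_-^{\sigma-1}$. If $\sigma$ is an integer, it is a real combination of $x^{\sigma-1}\sgn x$ and $x^{\sigma-1}\log|x|$. This function
is admissible by Lemma \ref{lem-pow}, and $q_\delta(x)=\delta^{-\sigma}c(\delta x)$.
\end{proof}

The case $\sigma=1$, $\theta=\pi/2$ is the inequality of Montgomery and Vaughan \cite{MV}. Littmann \cite{L2} treated the kernels $(it)^{-m}$ for positive
integers $m$, and the case $\theta=0$ is in \cite{CV} for $\sigma\le2$ and in \cite{CLV} for larger $\sigma$. When $\sigma=2$ and $\theta=\pi/2$ we have
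$c'(x)=4\pi\log(2\sin\pi x)$. The extreme values of $c$ are then taken at $x=\frac16$ and $x=\frac56$, and we obtain \eqref{clausen}.

\end{document}
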